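\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Short Proofs of Estimates on Product Manifolds]
{Short Proofs of the Spectral Cluster and Weyl Remainder Estimates
on Product Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral clusters, product manifolds, Weyl formula}
\subjclass[2020]{58J50, 35P20}

\begin{abstract}
Huang, Sogge and Taylor proved that $L^q$ bounds for thin spectral
windows on a compact Riemannian manifold $Y$ are inherited by every
compact product $X\times Y$. We prove their theorem in full generality
by applying the Cauchy--Schwarz inequality once on each factor, with a
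weight that cancels between the two applications. No dyadic
decomposition is needed. We also give a short proof of their companion
theorem on Weyl remainders, without estimating Bochner--Riesz kernels.
\end{abstract}

\maketitle

\section{Introduction}

A spectral cluster estimate controls the $L^q$ norm of a function whose
frequencies lie in a short interval by its $L^2$ norm. Let $X$ be a
compact Riemannian manifold of dimension $d_X\ge1$ (manifolds have no
boundary unless we say otherwise), and put $P_X=\sqrt{-\Delta_X}$. For
intervals of unit size, Sogge's universal bound \cite{Sogge} says that
\begin{equation}\label{univ}
\bigl\|\1_{[\la-1,\la+1]}(P_X)\bigr\|_{L^2(X)\to L^q(X)}
\lesssim \la^{\alpha(q,d_X)},\qquad \la\ge1,\quad 2\le q\le\infty,
\end{equation}
where
\[
\alpha(q,n)=\max\bigl(n(\tfrac12-\tfrac1q)-\tfrac12,\
\tfrac{n-1}2(\tfrac12-\tfrac1q)\bigr)\ge0.
\]

What happens on shorter intervals depends on the global geometry; see
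the survey \cite{Germain}. Huang, Sogge and Taylor \cite{HST} showed that
such estimates pass from a compact manifold $Y$, of dimension $d_Y$, to
the product $X\times Y$, of dimension $d=d_X+d_Y$. Our purpose is to give
simpler proofs of their two main theorems.

The hypothesis on $Y$ is that, for a fixed $2<q\le\infty$,
\begin{equation}\label{hyp}
\bigl\|\1_{[\la-\e(\la),\la+\e(\la)]}(P_Y)\bigr\|_{L^2(Y)\to L^q(Y)}
\lesssim\sqrt{\e(\la)}\,B(\la),\qquad\la\ge1.
\end{equation}
Here $B$ and $\e$ are positive functions on $[1,\infty)$ such that
\begin{equation}\label{B}
B(t)\le C_0B(\la)\quad\text{if }\ 1\le t\le2\la,
\end{equation}
and
\begin{equation}\label{eps}
\e(t)\ \text{decreases to $0$,}\qquad t\e(t)\ \text{is non-decreasing.}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{HST}}]\label{mainthm}
Suppose that \eqref{hyp}--\eqref{eps} hold, and let
$P=\sqrt{-\Delta_X-\Delta_Y}$. Then, for all $\la\ge1$,
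\begin{equation}\label{main}
\bigl\|\1_{[\la-\e(\la),\la+\e(\la)]}(P)\bigr\|
_{L^2(X\times Y)\to L^q(X\times Y)}
\lesssim\sqrt{\e(\la)}\,B(\la)\,\la^{\alpha(q,d_X)+1/2}.
\end{equation}
\end{theorem}

The only earlier proof we know is the one in \cite{HST}. It cuts the
annulus $|\sqrt{\mu^2+\nu^2}-\la|\le\e(\la)$ in the joint spectrum of
$(P_X,P_Y)$ into a high part, a low part and a dyadic family. Five
separate estimates are proved for these pieces, and the dyadic ones are
summed over three ranges. The last range uses Bernstein's inequality and
the lower bound $B(\la)\gtrsim\la^{\alpha(q,d_Y)}$.

We need none of these steps. Over a fixed $\mu$, the slice of the
annulus lies at height about $\sqrt{\la^2-\mu^2}$, and its length is
about $\la\e(\la)$ divided by that height. Rather than grouping slices
of similar height, we keep the height as a weight in the estimate on
$Y$. Introducing the same weight on $X$ costs only a constant, by a
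discrete form of
\[
\int_0^\la\frac{d\mu}{\sqrt{\la^2-\mu^2}}=\frac\pi2.
\]
From \cite{HST} we retain the separation of variables and the standard
way of adding orthogonal windows by the Cauchy--Schwarz inequality.
Weighted sums over unit clusters are familiar from work on resolvents;
see \cite[Lemma 2.3]{BSSY} and \cite[Lemma 3.1]{Cuenin}.

For windows of width $1/\log\la$, improvements are known on all
products, by work of Canzani and Galkowski \cite{CG} for $q>2(d+1)/(d-1)$
and of Zhang \cite{Zhang} for all $q>2$. Those microlocal results do not
reach the much thinner windows allowed in Theorem~\ref{mainthm}.

The second theorem concerns the number $N(X,\la)$ of eigenvalues of $P_X$
in $[0,\la]$, with multiplicity. Write
\[
N(X,\la)=c_X\la^{d_X}+R_X(\la),\qquad
c_X=(2\pi)^{-d_X}\omega_{d_X}\Vol X,
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. By the theorem
of Avakumovi\'c \cite{Av}, Levitan \cite{Lev} and H\"ormander \cite{H68},
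\begin{equation}\label{weyl}
R_X(\la)=O\bigl((1+\la)^{d_X-1}\bigr),\qquad\la\ge0.
\end{equation}
Smaller remainders were obtained by Duistermaat and Guillemin \cite{DG}
under a dynamical assumption and by B\'erard \cite{Berard} under a
curvature assumption. There is a logarithmic gain on every product
\cite{CGWeyl}, and a power gain on products of spheres \cite{IW} or of
Zoll manifolds \cite{Wang}.

\begin{theorem}[{\cite[Theorem 1.2]{HST}}]\label{weylthm}
Suppose that $R_Y(\la)=O(\e(\la)\la^{d_Y-1})$ for $\la\ge1$, with $\e$ as
in \eqref{eps}. Then, for every compact $X$ and $\la\ge1$,
\[
N(X\times Y,\la)=(2\pi)^{-d}\omega_d\Vol(X\times Y)\,\la^d
+O\bigl(\e(\la)\la^{d-1}\bigr).
\]
\end{theorem}

As in \cite{HST}, we reduce this to a Riesz mean on $X$, and the external
inputs are \eqref{weyl} and the Hadamard parametrix. The kernel estimates
of \cite{HST} are replaced by one integration by parts and a bound for
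the primitive of $R_X$.

Theorem~\ref{mainthm} is proved in \S2, where \eqref{univ} is the only
result quoted. Theorem~\ref{weylthm} is proved, independently, in \S3.
Two by-products are recorded in \S4.

\section{Proof of the $L^q$ improvements}

Put
\[
\alpha=\alpha(q,d_X),\qquad h=\la\e(\la),\qquad\Lambda=\la+\e(\la).
\]
By \eqref{B} and \eqref{eps} we have $B(\la)\gtrsim1$ and $h\gtrsim1$, so
the right side of \eqref{main}, which is $\sqrt h\,B(\la)\la^\alpha$, is
bounded below. Since a bounded interval contains only finitely many
eigenvalues, \eqref{main} is trivial for bounded $\la$. We may therefore
assume that $\e(\la)\le\la$, that is, $\Lambda\le2\la$.

Let $t^+=t+\e(t)$ for $t\ge1$, and $t^+=t+1$ for $0\le t<1$. Then
$t^+\ge1$, and for $0\le t\le2\la$ the hypotheses give
\begin{equation}\label{step}
\bigl\|\1_{[t,t^+)}(P_Y)\bigr\|_{L^2(Y)\to L^q(Y)}
\lesssim B(\la)\sqrt{t^+-t},\qquad (t^+)^2-t^2\lesssim h.
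\end{equation}
Indeed, for $t\ge1$ the first bound follows from \eqref{hyp} and
\eqref{B}, and the second from $\e(t)\le\e(1)$ and
$t\e(t)\le2\la\e(2\la)\le2h$. For $t<1$ both left sides are $O(1)$.

The following lemma treats all slices of the annulus at once.

\begin{lemma}\label{slice}
Let $0\le a\le b\le2\la$ and $b^2-a^2\le4h$. If $g=\1_{[a,b]}(P_Y)g$, then
\[
\max(1,b)\,\|g\|_{L^q(Y)}^2\lesssim h\,B(\la)^2\,\|g\|_{L^2(Y)}^2.
\]
\end{lemma}

\begin{proof}
Let $t_0=a$ and $t_{j+1}=t_j^+$, and stop at the first $J$ with $t_J>b$.
There is such a $J$ because each step is at least $\min(1,\e(2\la))$. By
\eqref{step}, the Cauchy--Schwarz inequality and orthogonality,
\[
\|g\|_{q}\lesssim B(\la)\sum_{j<J}\sqrt{t_{j+1}-t_j}\,
\bigl\|\1_{[t_j,t_{j+1})}(P_Y)g\bigr\|_2
\le B(\la)\sqrt{t_J-a}\,\|g\|_2.
\]
Since $t_J\ge\max(1,b)$ and $t_{J-1}\le b$, the second part of
\eqref{step} gives
\[
\max(1,b)\,(t_J-a)\le t_J^2-a^2
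\le(t_J^2-t_{J-1}^2)+(b^2-a^2)\lesssim h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\{e_i\}$ be an orthonormal basis of $L^2(X)$ with
$P_Xe_i=\mu_ie_i$. A function $f$ in the range of the projection in
\eqref{main} is a finite sum
\[
f(x,y)=\sum_{\mu_i\le\Lambda}e_i(x)f_i(y),\qquad
\|f\|_{L^2(X\times Y)}^2=\sum_i\|f_i\|_{L^2(Y)}^2.
\]
Put $b_i=\sqrt{\Lambda^2-\mu_i^2}$. As $(\la-\e(\la))^2=\Lambda^2-4h$,
every eigenvalue $\nu$ of $P_Y$ occurring in $f_i$ satisfies
$b_i^2-4h\le\nu^2\le b_i^2$. Thus Lemma~\ref{slice} applies to $f_i$ with
$b=b_i$.

Cover $[0,\Lambda]$ by the unit intervals $I_k=(\Lambda-k-1,\Lambda-k]$,
for integers $0\le k\le\Lambda$. Let $w_0=1$ and $w_k=\sqrt{\Lambda k}$
for $k\ge1$. Since $b_i^2\ge\Lambda(\Lambda-\mu_i)$ and
$\sum_{1\le k\le\Lambda}k^{-1/2}\le2\sqrt\Lambda$, we have
\[
w_k\le\max(1,b_i)\quad\text{if }\mu_i\in I_k,\qquad\text{and}\qquad
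\sum_k w_k^{-1}\le3.
\]
Fix $y\in Y$. Applying \eqref{univ} on each $I_k$, and then the
Cauchy--Schwarz inequality with the weights $w_k$, we get
\begin{align*}
\|f(\,\cdot\,,y)\|_{L^q(X)}^2
&\lesssim\la^{2\alpha}\Bigl(\sum_k
\Bigl(\sum_{\mu_i\in I_k}|f_i(y)|^2\Bigr)^{1/2}\Bigr)^2\\
&\le3\la^{2\alpha}\sum_i\max(1,b_i)\,|f_i(y)|^2.
\end{align*}
Now take the norm in $L^{q/2}(Y)$. The triangle inequality and
Lemma~\ref{slice} give
\[
\|f\|_{L^q(X\times Y)}^2
\lesssim\la^{2\alpha}\sum_i\max(1,b_i)\,\|f_i\|_{L^q(Y)}^2
\lesssim\la^{2\alpha}\,h\,B(\la)^2\,\|f\|_{L^2(X\times Y)}^2,
\]
which is \eqref{main}.
\end{proof}

\section{Proof of the improved Weyl formula}

Write $n=d_X$ and $m=d_Y$. The hypothesis of Theorem~\ref{weylthm} forces
$m\ge2$: the function $R_Y$ jumps by at least $1$ at each eigenvalue, so
it cannot tend to zero. Hence $\e(t)t^{m-1}$ is non-decreasing. As $R_Y$
is bounded on $[0,1]$, it follows that $R_Y(t)=O(\e(\la)\la^{m-1})$
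uniformly for $0\le t\le\la$. Summing $O(\la^n)$ such errors, we obtain,
as in \cite{HST},
\begin{equation}\label{reduce}
\begin{aligned}
N(X\times Y,\la)&=\sum_{\mu_i\le\la}N\Bigl(Y,\sqrt{\la^2-\mu_i^2}\Bigr)\\
&=c_Y\la^m\sum_{\mu_i\le\la}(1-\mu_i^2/\la^2)^{m/2}
+O\bigl(\e(\la)\la^{d-1}\bigr).
\end{aligned}
\end{equation}

To evaluate the last sum we only need to know that the primitive of $R_X$
obeys the same bound as $R_X$.

\begin{proposition}\label{mean}
For $s\ge0$ we have
$\displaystyle\int_0^sR_X(\mu)\,d\mu=O\bigl((1+s)^{n-1}\bigr)$.
\end{proposition}

Assume this for the moment, and let $\phi(u)=mu(1-u^2)^{m/2-1}$. Since
$\int_v^1\phi=(1-v^2)^{m/2}$, the last sum in \eqref{reduce} equals
\begin{equation}\label{riesz}
\int_0^1N(X,\la u)\phi(u)\,du
=c_X\la^n\int_0^1u^n\phi(u)\,du+\int_0^1R_X(\la u)\phi(u)\,du.
\end{equation}
By the proposition, $u\mapsto R_X(\la u)$ has a primitive that is
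$O(\la^{n-2})$ on $[0,1]$. Since $m\ge2$, the function $\phi$ is
absolutely continuous there, so integration by parts shows that the last
integral is $O(\la^{n-2})$. Its contribution to \eqref{reduce} is
$O(\la^{d-2})=O(\e(\la)\la^{d-1})$. For the main term, slicing the unit
ball of $\R^n\times\R^m$ gives
\[
\omega_d=\int_0^1\omega_m(1-u^2)^{m/2}\,d(\omega_nu^n)
=\omega_m\omega_n\int_0^1u^n\phi(u)\,du.
\]
Thus $c_Xc_Y\int_0^1u^n\phi\,du=(2\pi)^{-d}\omega_d\Vol(X\times Y)$, and
Theorem~\ref{weylthm} follows.

Proposition~\ref{mean} is a form of H\"ormander's classical estimate for
the first Riesz mean \cite{H68}, but we prove it in full. The idea of
comparing the primitive with its mollification is due to Safarov
\cite{Safarov}; see also \cite{MS}.

We use the Hadamard parametrix in the following form. There are $T>0$,
constants $\gamma_j$ and an even Lipschitz function $r$ such that, as
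distributions on $(-T,T)$,
\begin{equation}\label{had}
\sum_i\cos t\mu_i=\int_0^\infty\cos(t\mu)\,p'(\mu)\,d\mu+r(t),\qquad
p(\mu)=c_X\mu^n+\sum_{1\le j<n/2}\gamma_j\mu^{n-2j}.
\end{equation}
See \cite[\S\S17.4--17.5]{HIII} or \cite{Hangzhou}. (For small $t$, the
parametrix writes $(\cos tP_X)(x,x)$ as
$(2\pi)^{-n}\int_{\R^n}\cos t|\xi|\,d\xi$, plus finitely many even
distributions in $t$ that are homogeneous of degrees $2j-n$, $j\ge1$,
plus a $C^1$ error. The terms with $2j<n$ are multiples of the cosine
transform of $\mu^{n-2j-1}$. The others are multiples of $|t|^{2j-n}$ and
go into $r$. Integration over $X$ gives \eqref{had}.)

\begin{proof}[Proof of Proposition~\ref{mean}]
If $n=1$, then $X$ is a finite union of circles. A circle of length $L$
has remainder $1-2\{L\mu/2\pi\}$, where $\{\cdot\}$ is the fractional
part. This is periodic with mean zero, so its primitive is bounded.

Let $n\ge2$. Let $E$ be the odd function that equals $N(X,\mu)-p(\mu)$
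for $\mu>0$, and put $F(s)=\int_0^sE$. Since $R_X-E=O((1+\mu)^{n-2})$ for
$\mu>0$, it suffices to show that $F(s)=O((1+|s|)^{n-1})$.

Choose an even $\rho\in\mathcal S(\R)$ with $\int\rho=1$ and $\hat\rho$
supported in $(-T,T)$. By \eqref{weyl}, $E(\mu)=O((1+|\mu|)^{n-1})$, and
so
\[
|F(s)-(\rho*F)(s)|\le\int|\rho(u)|\,|F(s)-F(s-u)|\,du
\lesssim(1+|s|)^{n-1}.
\]
By \eqref{had}, the Fourier transform of $E'$ equals $2r$ on $(-T,T)$.
Hence $(\rho*E)'(s)=\pi^{-1}\int\hat\rho(t)r(t)\cos st\,dt$, and since
$\rho*E$ is odd,
\[
(\rho*F)'(s)=(\rho*E)(s)
=\frac1\pi\int_{-T}^T\hat\rho(t)r(t)\,\frac{\sin st}{t}\,dt.
\]
This is bounded in $s$, because $\hat\rho(t)r(t)=r(0)+O(|t|)$ and
$\int_{-T}^Tt^{-1}\sin st\,dt$ is bounded. Therefore
$(\rho*F)(s)=O(1+|s|)$, which suffices since $n\ge2$.
\end{proof}

\section{Further remarks}

The argument of \S2 uses no geometry. It applies to any two non-negative
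self-adjoint operators $P_X$, $P_Y$ with compact resolvent and with
eigenfunctions in $L^q$, if $P=(P_X^2+P_Y^2)^{1/2}$. Let $A(\la)$ be the
supremum of $\|\1_I(P_X)\|_{L^2\to L^q}$ over intervals
$I\subset[0,2\la]$ of length at most one. If \eqref{hyp}--\eqref{eps}
hold and $\e(\la)\le\la$, the same lines prove \eqref{main} with $A(\la)$
in place of $\la^{\alpha(q,d_X)}$. For example, $X$ may have a boundary,
with Dirichlet or Neumann conditions.

\medskip

\noindent{\bf Remark.} Both \eqref{weyl} and \eqref{had} hold before
integration over $X$, uniformly in $x$. One can therefore run the proof
of Proposition~\ref{mean} and the computation \eqref{riesz} with
$\sum_{\mu_i\le\mu}|e_i(x)|^2$ in place of $N(X,\mu)$, and with any real
$\delta\ge1$ in place of $m/2$. This recovers the diagonal Bochner--Riesz
asymptotics of \cite[\S3]{HST}, with the same error $O(\la^{d_X-2})$.

\end{document}
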